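# Exchange interactions of nonuniform spin-½ XX chains from their local magnetic properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the inverse problem for the local magnetizations of the periodic spin-½ XX chain in a uniform transverse field. For every period and temperature, the attainable profiles are exactly those that satisfy a simple set of linear inequalities. One profile determines the exchange interactions if the period is odd, and leaves exactly one parameter, the dimerization, free if it is even. At zero temperature this holds for partially polarized states, up to the energy scale. We also treat local susceptibilities and nonperiodic chains.

## 1. Introduction

A modulation of the exchange interactions in a quantum spin chain has two visible effects. The magnetization curve may acquire plateaus at quantized values [1], and the magnetization becomes site dependent. The second effect is accessible to NMR and has been used to infer the lattice distortion in CuGeO₃ [2]. Such an inference raises two questions. Which magnetization profiles can occur at all? And does a profile determine the couplings that produced it?

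In the present paper we answer both questions for the periodic spin-½ XX chain. Derzhko, Richter and Zaburannyi [3] calculated its local magnetizations and susceptibilities by continued fractions. They found that the plateau edges are common to all sites, while the plateau heights depend on the site and on the couplings. They illustrated this dependence for periods 3, 4, 6 and 12. De Lima, Alves and Gonçalves [4] reduced the case of arbitrary period to a finite matrix. For slowly varying couplings, semiclassical approximations to the profile were obtained in [5, 6]. All these works proceed from the couplings to the profile.

The known inverse theorems use other data. Theorems of Hohenberg–Kohn type [7] recover the on-site fields when the couplings are given. Learning from Gibbs states [8] recovers a coupling from the averages of the terms of the Hamiltonian, which here include two-spin correlators. Inverse spectral theory [9] needs energy-resolved data. We use only the one-spin averages, at one field and one temperature. We find all attainable profiles and all periodic chains that produce a given one. In particular, the nonuniversal plateau heights of [3] fill an explicit polytope. To our knowledge neither question has been answered before.

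The method resembles two classical constructions: diagonal matrix scaling [10], and the parametrization of monomer–dimer models by the interior of the matching polytope [11]. Our main new ingredient is a pair of monotonicity inequalities, one of which survives at zero temperature.

The paper is organized as follows. We first introduce bond weights and prove the inequalities. Then we solve the periodic problem and look at the strong-coupling limit. Further we consider nonperiodic chains and the susceptibilities. We close with a summary.

## 2. Bond weights and their monotonicity

Consider the Hamiltonian

$$H=\Omega\sum_n s_n^z+2\sum_n I_n\left(s_n^xs_{n+1}^x+s_n^ys_{n+1}^y\right),\qquad \Omega\ge0. \tag{1}$$

Rotations about the $z$ axis change the signs of the $I_n$ without changing $m_n=\langle s_n^z\rangle$, so we take $I_n>0$. We write $I_-$ and $I_+$ for positive lower and upper bounds on all couplings under discussion. The chain is infinite unless it is called open.

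After the Jordan–Wigner transformation the one-particle Hamiltonian is $\Omega+J$. The only nonzero elements of $J$ are $J_{n,n+1}=J_{n+1,n}=I_n$, so $\|J\|\le2I_+$. Let $\rho_n$ be the spectral measure of $J$ in the site vector $e_n$. Then, as in [3],

$$m_n=-\frac12\int\rho_n(d\lambda)\tanh\frac{\beta(\Omega+\lambda)}2,\qquad \chi_n=\frac{\partial m_n}{\partial\Omega}. \tag{2}$$

We measure $m_n$ in units of the magnetization of a free spin, and call the sequence

$$u_n=\frac{m_n}{-\frac12\tanh(\beta\Omega/2)} \tag{3}$$

the *profile*. At $\beta=\infty$ it is $-2m_n$. At $\Omega=0$ it is understood as the limit $-4\chi_n/\beta$. The single case $\beta=\infty$, $\Omega=0$ is excluded.

Conjugation by $\mathrm{diag}\,(-1)^n$ turns $J$ into $-J$, so $\rho_n$ is even. Symmetrizing (2) gives

$$1-u_n=h(J)_{nn},\qquad h(\lambda)=\frac{\xi^2}{1+\xi^2},\qquad \xi=\frac{\sinh(\beta\lambda/2)}{\cosh(\beta\Omega/2)}. \tag{4}$$

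At $\beta=\infty$ the function $h$ is the indicator of $|\lambda|>\Omega$, and $h(J)$ is a projection.

We now define the *bond weights*

$$w_n=I_n\,g(J)_{n,n+1},\qquad g(\lambda)=\frac{h(\lambda)}{\lambda},\quad g(0)=0. \tag{5}$$

The diagonal of the identity $Jg(J)=h(J)$ reads

$$w_{n-1}+w_n=1-u_n. \tag{6}$$

Thus the profile fixes the weights up to a staggered term $(-1)^nc$. The problem is to pass from the weights to the couplings.

If $h$ were $\lambda^2/(1+\lambda^2)$, the weights of an open chain would be the dimer probabilities of a monomer–dimer model, as in [11]. The function (4) is not a positive mixture of rescaled functions of that form, and even the positivity of $w_n$ requires proof.

**Lemma 1.** *Put $y=\Omega\coth(\beta\Omega/2)$, so that $y=\Omega$ at $\beta=\infty$ and $y=2/\beta$ at $\Omega=0$. For every chain, infinite or open,*

$$y\,|w_n|\le I_n,\qquad I_n^2\,u_nu_{n+1}\le y^2. \tag{7}$$

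*Proof.* We first check that

$$|g(\lambda)|\le\frac1y,\qquad 1-h(\lambda)\le\frac{2y^2}{y^2+\lambda^2}. \tag{8}$$

It suffices to take $\lambda\ge0$, $\Omega>0$ and $\beta<\infty$, since the other cases follow by symmetry and limits. The function $\xi$ is convex and equals $\lambda/y$ at $\lambda=0$ and $\lambda=\Omega$.

For $\lambda\le\Omega$ we therefore have $h\le\xi\le\lambda/y$. The second bound is trivial here because $\lambda\le y$. For $\lambda\ge\Omega$ we have $\xi\ge\lambda/y$, which gives the second bound. The first follows from $h\le\tanh(\beta\lambda/2)\le\lambda/y$, by concavity of $\tanh$.

The first inequality in (7) is now immediate. For the second we use the continued fractions for $G(z)=(z-J)^{-1}$, as in [3], at $z=iy$:

$$iG_{nn}=\frac1{P+I_n^2/R},\qquad iG_{n+1,n+1}=\frac1{R+I_n^2/P}.$$

Here $P=y+I_{n-1}^2/(y+\cdots)$ and $R=y+I_{n+1}^2/(y+\cdots)$ are positive. Since $\rho_n$ is even, $iG_{nn}=y[(J^2+y^2)^{-1}]_{nn}$. By (8),

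$$u_nu_{n+1}\le\frac{4y^2PR}{(PR+I_n^2)^2}\le\frac{y^2}{I_n^2}.\qquad\square$$

Next we deform the couplings according to $I_n(t)=I_ne^{tv_n}$, with arbitrary real $v_n$. A dot denotes $d/dt$.

**Lemma 2.** *For an open chain of $N$ sites at $\beta<\infty$,*

$$\sum_n v_n\dot w_n\ge2\kappa\sum_nI_n^2v_n^2, \tag{9}$$

$$\sum_n v_n\dot w_n\ge\frac{I_-^4}{64I_+^4}\sum_{n=1}^{N-2}D_n\,(v_{n+1}-v_n)^2. \tag{10}$$

*Here $\kappa>0$ is the minimum of $dh/d(\lambda^2)$ over $|\lambda|\le2I_+$, and*

$$D_n=\sum_{k\ne n}h(J)_{kn}^2=[h(J)^2]_{nn}-[h(J)_{nn}]^2.$$

*Proof.* The constant $\kappa$ is positive because $\xi^2$ is a power series in $\lambda^2$ with positive coefficients.

Choose a real diagonal matrix $A=\mathrm{diag}(A_n)$ with $A_n+A_{n+1}=v_n$. Then $\dot J=AJ+JA$. Equation (6), with $w_0=w_N=0$, gives $\sum_nv_nw_n=\mathrm{Tr}\,Ah(J)$.

Let a tilde denote matrix elements in a real eigenbasis of $J$, with eigenvalues $\lambda_i$, and put $h_i=h(\lambda_i)$. The standard formula for the derivative of a matrix function gives

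$$\Big(\widetilde{\tfrac{d}{dt}h(J)}\Big)_{ij}=\tilde{\dot J}_{ij}\,(\lambda_i+\lambda_j)K_{ij},\qquad K_{ij}=\frac{h_i-h_j}{\lambda_i^2-\lambda_j^2}\ge\kappa,$$

where $K_{ij}=dh/d(\lambda^2)$ if $\lambda_i^2=\lambda_j^2$. Since $\tilde{\dot J}_{ij}=(\lambda_i+\lambda_j)\tilde A_{ij}$, we obtain

$$\sum_nv_n\dot w_n=\sum_{i,j}(\lambda_i+\lambda_j)^2\tilde A_{ij}^2K_{ij}. \tag{11}$$

The right-hand side is at least $\kappa\,\mathrm{Tr}\,\dot J^2$, which proves (9).

To prove (10), consider for real $X=\mathrm{diag}(X_n)$ the form

$$\mathcal E(X)=\mathrm{Tr}\left([X,J^2]^T[X,h(J)]\right).$$

Evaluating it in the eigenbasis and in the site basis gives

$$\mathcal E(X)=\sum_{i,j}\tilde X_{ij}^2(\lambda_i^2-\lambda_j^2)(h_i-h_j)=\sum_{n=1}^{N-2}r_n(X_{n+2}-X_n)^2,$$

with $r_n=2I_nI_{n+1}h(J)_{n,n+2}$. Now $|\lambda_i-\lambda_j|\le4I_+$ and $A_{n+2}-A_n=v_{n+1}-v_n$. Hence (11) implies

$$\sum_nv_n\dot w_n\ge\frac{\mathcal E(A)}{16I_+^2}=\frac1{16I_+^2}\sum_nr_n(v_{n+1}-v_n)^2.$$

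It remains to bound $r_n$ from below. Let $\Pi$ project on the sites $n,n-2,n-4,\dots$. Since $0\le(\lambda_i^2-\lambda_j^2)(h_i-h_j)\le4I_+^2$, we have

$$r_n=\mathcal E(\Pi)\ge\frac1{4I_+^2}\big\|[[\Pi,J^2],h(J)]\big\|_2^2,$$

where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The inner commutator is $I_nI_{n+1}S$, with $S=e_ne_{n+2}^T-e_{n+2}e_n^T$. For $k\ne n$,

$$[S,h(J)]_{k,n+2}=-(1+\delta_{k,n+2})\,h(J)_{kn}.$$

Therefore $r_n\ge I_-^4D_n/(4I_+^2)$, and (10) follows. $\square$

## 3. Magnetization: periodic chains

Let $I_{n+p}=I_n$, where $p\ge2$ need not be the least period. We need three elementary facts.

**(a)** *The measures $\rho_n$ have no atoms.* An eigenspace of $J$ has dimension at most two, so $\sum_n\rho_n(\{\lambda\})\le2$. The terms are periodic in $n$ and hence vanish.

**(b)** *If a spectral projection $Q$ of any infinite chain annihilates two site vectors $e_a$ and $e_b$, $a<b$, then $Q$ has finite rank.* The vectors $q_n=Qe_n$ satisfy $Jq_n=I_{n-1}q_{n-1}+I_nq_{n+1}$. The span of $q_a,\dots,q_b$ is invariant under $J$, so by this recursion it contains every $q_n$.

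For a periodic chain, finite rank means $Q=0$. Applying this to $h(J)$ and $1-h(J)$ at $\beta=\infty$ leaves three possibilities. The state is saturated ($u\equiv1$), unmagnetized ($u\equiv0$), or *partially polarized*, by which we mean $0<u_n<1$ for all $n$. At $\beta<\infty$ the state is always partially polarized.

**(c)** *The quantities $u_n$ and $w_n$ are jointly continuous in the couplings and in $\beta$, including $\beta=\infty$ if $\Omega>0$.* As $\beta\to\infty$, the functions $h$ and $g$ stay bounded and converge uniformly outside any neighborhood of $\pm\Omega$. The spectral measures depend weakly continuously on the couplings. By (a), a small neighborhood of $\pm\Omega$ contributes arbitrarily little.

Now take two chains $I$ and $I'$ of period $p$, and put $v_n=\ln(I_n'/I_n)$. Integrate (9) and (10) over $0\le t\le1$ for an open segment of $L$ cells, divide by $L$, and let $L\to\infty$. Far from the ends, matrix elements of a continuous function of $J$ approach those of the infinite chain, uniformly in $t$, as polynomial approximation shows. From (9) we get

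$$\sum_{n=1}^pv_n(w_n'-w_n)\ge2\kappa I_-^2\sum_{n=1}^pv_n^2\qquad(\beta<\infty). \tag{12}$$

The constant in (10) does not depend on $\beta$. By (a) and dominated convergence we may then let $\beta\to\infty$, which gives

$$\sum_{n=1}^pv_n(w_n'-w_n)\ge\frac{I_-^4}{64I_+^4}\sum_{n=1}^p(v_{n+1}-v_n)^2\int_0^1u_n(t)\,[1-u_n(t)]\,dt\qquad(\beta=\infty). \tag{13}$$

If the chain $I$ is partially polarized, all the integrals are positive by (c). No spectral gap has been assumed.

**Theorem 1.** *Fix $p$, $\beta$ and $\Omega$. A $p$-periodic sequence $u$ is the profile of a partially polarized chain of period $p$ if and only if*

$$u_n>0,\qquad u_a-u_{a+1}+u_{a+2}-\dots+u_b<1 \tag{14}$$

*for all $n$ and all blocks $a,\dots,b$ with an odd number of sites.*

*For odd $p$ the chain is unique. For even $p$ there is exactly one chain for each real value of the dimerization*

$$\sigma=\sum_{n=1}^p(-1)^n\ln I_n.$$

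*At $\beta=\infty$, uniqueness holds up to a common factor in the couplings.*

*Proof.* Let $W$ be the open convex set of $p$-periodic sequences with $w_n>0$ and $w_{n-1}+w_n<1$.

*Step 1: the weights lie in $W$.* Change one coupling $I_n$ in every cell. By (12) and (13), $w_n$ is a nondecreasing function of $I_n$. By (7), it tends to zero with $I_n$. Hence $w_n\ge0$ for every periodic chain.

If the chain is partially polarized and we lower $I_n$, the right-hand side of (12) or (13) is strictly positive. Thus $w_n>w_n'\ge0$. Together with (6), this gives $w\in W$.

*Step 2: the weights determine the chain.* Suppose that $w'=w\in W$. At $\beta<\infty$, (12) gives $v=0$. At $\beta=\infty$, (13) shows that $v$ is constant.

We shall also need a converse at $\beta=\infty$. If $I'=\gamma I$ and the two profiles agree, then $h(J)$ and $h(J')$ are nested projections with equal diagonals. They coincide, so $g(J')=g(J)/\gamma$ and $w'=w$.

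*Step 3: every point of $W$ occurs.* Let $\beta<\infty$. The map $I\mapsto w$ from $(0,\infty)^p$ to $W$ is continuous and injective, so its image is open by invariance of domain. If a sequence of weights converges in $W$, (7) confines the corresponding couplings to a compact subset of $(0,\infty)^p$. The image is therefore also closed in $W$, and equals $W$.

For $\beta=\infty$, fix $w\in W$ and take the chain with these weights at each finite $\beta$. As $\beta\to\infty$ we have $y\to\Omega$, so (7) again confines the couplings to a compact set. By (c), any limit point has ground-state weights $w$.

*Step 4: from the profile to the weights.* Every solution of (6) satisfies, for each odd block,

$$w_{a-1}+w_b=1-(u_a-u_{a+1}+\dots+u_b). \tag{15}$$

By Step 1, conditions (14) are necessary. Now assume (14).

For odd $p$, equation (6) has exactly one $p$-periodic solution,

$$w_n=\tfrac12\left[1-(u_{n+1}-u_{n+2}+\dots+u_{n+p})\right]. \tag{16}$$

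It lies in $W$, and Steps 2 and 3 finish this case.

For even $p$, any solution of (6) obeys $w_{n+p}-w_n=(-1)^nc_0$ with a constant $c_0$. If $c_0\ne0$, then $w$ is unbounded below, contrary to (14) and (15). So all the solutions $w_n+(-1)^nc$ are periodic. By (15), the least even weight and the least odd weight have a positive sum. The solutions therefore lie in $W$ exactly for $c$ in a nonempty bounded interval $(c_-,c_+)$. Each such $c$ gives one chain, up to a factor at $\beta=\infty$, and hence a number $\sigma(c)$.

*Step 5: $\sigma(c)$ takes each real value once.* For $c'\ne c$,

$$(c'-c)\,[\sigma(c')-\sigma(c)]=\sum_{n=1}^pv_n(w_n'-w_n)>0.$$

At $\beta=\infty$ the inequality is strict because $v$ cannot be constant, by the converse in Step 2. Thus $\sigma(c)$ is strictly increasing. It is continuous by (7), (c) and Step 2.

As $c\to c_+$, an odd weight tends to zero. By (7), all couplings remain bounded above, and the even ones remain bounded away from zero. If $\sigma$ remained bounded, the odd ones would stay away from zero too. A limiting chain would then have the profile $u$ and a vanishing weight, contradicting Step 1. Hence $\sigma\to+\infty$. In the same way $\sigma\to-\infty$ as $c\to c_-$. $\square$

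Let us discuss the consequences. The set (14) depends neither on the temperature nor on the field. At zero temperature it reads

$$m_n<0,\qquad |m_a|-|m_{a+1}|+\dots+|m_b|<\tfrac12.$$

A plateau at mean magnetization $m=-\frac12+\frac lp$, with integer $0<l<p/2$, adds only the condition $\sum_{n=1}^pm_n=pm$. Its attainable heights thus fill the relative interior of a polytope. Here we count plateaus of zero width, such as those of the uniform chain. The dimension is $p-1$ for odd $p$. It is $p-2$ for even $p$, where (14) forces $\sum_{n=1}^p(-1)^nm_n=0$. The first cases are:

| $p$ | $m$ | Conditions besides $m_n<0$ and $\sum m_n=pm$ |
|---|---|---|
| 3 | $-1/6$ | none |
| 4 | $-1/4$ | $m_1+m_3=m_2+m_4$ |
| 5 | $-1/10$ | none |
| 5 | $-3/10$ | $m_n+m_{n+2}<-1/2$ for all $n$ |

For odd $p$, the heights on any one of these plateaus determine all ratios of couplings. The field need not be known, since the ground-state profile depends only on $I_n/\Omega$.

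For even $p$, the chain is gapless in zero field exactly when $\sigma=0$ [4]. Every profile in (14) is therefore shared by one gapless chain and a continuum of gapped ones.

The profile also determines the period of a partially polarized periodic chain up to doubling. Suppose $u$ has period $q$, and let $r$ be the least common multiple of $q$ and 2. By (6), $w_{n+r}-w_n=(-1)^nc_0$, and boundedness forces $c_0=0$. Step 2, applied to the chain and its shift, gives $I_{n+r}=I_n$. In particular, the profile is flat only for uniform and dimerized chains.

Finally, the reconstruction is a convex minimization. Put $\phi(\lambda)=\int_0^\lambda g$ and $\Phi=\frac12\sum_{n=1}^p\phi(J)_{nn}$. Then $\partial\Phi/\partial\ln I_n=w_n$, and (12) and (13) show that $\Phi$ is convex in the variables $\ln I_n$. The chain with prescribed weights $w^*$ minimizes $\Phi-\sum_nw_n^*\ln I_n$.

## 4. Magnetization: strong-coupling limit

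In the strong-coupling limit of [3], one coupling in each cell vanishes and the chain splits into open clusters. The weight of that bond is zero, so this limit lies on the boundary of $W$.

An open chain has no staggered ambiguity, because $w_0=0$ and (6) give all the weights. By (9), its profile at $\beta<\infty$ determines all its couplings, whatever its length $N$.

At $\beta=\infty$, suppose that $\Omega$ is not an eigenvalue of $J$ or $J'$. The analytic function $\det(J(t)-\Omega)$ then has finitely many zeros on $[0,1]$, so (10) gives the analogue of (13). Hence a nondegenerate ground state with $0<u_n<1$ for $n\le N-2$ determines the couplings up to a factor.

As a check, take the values $(m_1,m_2,m_3)=(0,-\frac1{10},-\frac25)$ found in [3] for $p=3$. Equation (16) gives $w=(\frac45,0,\frac15)$. For a three-site cluster on this plateau $g(J)=J/(I_1^2+I_3^2)$, so $w_n$ is proportional to $I_n^2$. We recover $I_1:I_2:I_3=2:0:1$, the couplings used there.

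## 5. Magnetization: nonperiodic chains

At positive temperature, periodicity can be dropped altogether.

**Theorem 2.** *Let $\beta<\infty$. A sequence $u$ is the profile of a chain with $0<\inf I_n\le\sup I_n<\infty$ if and only if $\inf u_n>0$ and the supremum of the alternating sums in (14) is less than 1. The chains with this profile are labelled bijectively by $w_0$, which ranges over an open interval. Any two chains with couplings in $[I_-,I_+]$ satisfy*

$$\left|\ln\frac{I_n'}{I_n}\right|\le C\sum_ke^{-\mu|n-k|}\,|w_k'-w_k|, \tag{17}$$

*where $C,\mu>0$ depend only on $\beta$, $\Omega$ and $I_\pm$.*

*Proof.* We use the Combes–Thomas argument [12] in the following form. If a finite matrix obeys $|X_{nk}|\le C_0e^{-\mu_0|n-k|}$ and $\|X^{-1}\|\le C_0$, then

$$|(X^{-1})_{nk}|\le2C_0e^{-\mu|n-k|},$$

with $\mu>0$ depending only on $C_0$ and $\mu_0$. Indeed, conjugation by $\mathrm{diag}(e^{\pm\mu n})$ changes $X$ by $O(\mu)$ in norm, and a Neumann series bounds the inverse of the conjugated matrix.

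For an open chain put $M_{nk}=\partial w_n/\partial\ln I_k$. The function $g$ is analytic for $|\mathrm{Im}\,z|<\pi/\beta$. On a contour at distance $\pi/(2\beta)$ from $[-2I_+,2I_+]$ we have

$$M_{nk}=\delta_{nk}w_n+I_nI_k\oint\frac{dz}{2\pi i}\,g(z)\left(G_{nk}G_{k+1,n+1}+G_{n,k+1}G_{k,n+1}\right).$$

The estimate above, applied to $z-J$, shows that $M_{nk}$ decays exponentially in $|n-k|$, uniformly in $N$.

As in Hamiltonian learning [8], we average along the path. This gives $w'-w=\bar Mv$ with $\bar M=\int_0^1M(t)\,dt$. By (9), $\|\bar M^{-1}\|\le1/(2\kappa I_-^2)$. A second use of the estimate, now for $\bar M$, proves (17) for open chains. The weights are bounded by (7), so dominated convergence extends (17) to infinite chains. In particular, the weights determine the couplings.

Next, (9) gives $\partial w_n/\partial\ln I_n\ge2\kappa I_n^2$. Integrating from $I_n=0$ and letting $N\to\infty$, we find $w_n\ge\kappa I_-^2$. Also $u_n\ge1-h(2I_+)>0$. With (15), this proves that the conditions on $u$ are necessary.

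Conversely, assume these conditions. By (15), the solutions of (6) with $\inf w_n>0$ form a nonempty open interval. Fix one of them, and choose $\varepsilon>0$ such that $w_n\ge\varepsilon$ and $w_{n-1}+w_n\le1-\varepsilon$ for all $n$.

The periodic repetition of the block $(w_{-L},\dots,w_L,\varepsilon)$ obeys the same bounds. By Step 3 above and (7), it belongs to a chain with $y\varepsilon\le I_n\le y/\varepsilon$. Along a subsequence $L\to\infty$ these couplings converge at each bond. Then $J$ and $g(J)$ converge strongly, and the limiting chain has weights $w$. $\square$

For two chains of odd period $p$, (16) and (17) give

$$\max_n|\ln(I_n'/I_n)|\le C'p\,\max_n|u_n'-u_n|,$$

with $C'$ independent of $p$. Errors in the profile are thus amplified at most linearly in the period.

For incommensurate modulations, such as a soliton lattice, uniqueness also holds in the ground state. Let $I_n=F(\theta+n\alpha)$, where $\alpha$ is irrational and $F$ is continuous, positive and of period 1. Then $u_n=u(\theta+n\alpha)$ and $w_n=w(\theta+n\alpha)$, with bounded measurable functions $u$ and $w$.

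**Theorem 3.** *Let $\beta=\infty$ and $0<\int_0^1u\,d\theta<1$. If two such modulations $F$ and $F'$ with the same $\alpha$ give the same $u(\theta)$ almost everywhere, then $F'/F$ is constant.*

*Proof.* By (6), the difference $d=w'-w$ satisfies $d(\theta)+d(\theta-\alpha)=0$. Since $\alpha$ is irrational, all its Fourier coefficients vanish.

Averaging the inequality in (a) over $\theta$, as in Pastur's argument [13], shows that the averaged spectral measure has no atoms. The derivation of (13) therefore holds with the sum over a cell replaced by $\int d\theta$. Its left-hand side is zero.

As in (c), the mean of $u(\theta;t)$ is continuous in $t$, so it lies in $(0,1)$ for small $t$. For such $t$ and almost every $\theta$, the ergodic theorem shows that both $h(J)$ and $1-h(J)$ have infinite trace. By (b), at most two sites have $u_n\in\{0,1\}$. Hence $0<u(\theta;t)<1$ almost everywhere.

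The inequality now forces $v(\theta+\alpha)=v(\theta)$ for $v=\ln(F'/F)$. Thus $v$ is constant. $\square$

## 6. Susceptibility

Theorems 1 and 2 include the case $\Omega=0$, $\beta<\infty$. There the magnetizations vanish and $u_n=-4\chi_n/\beta$. A periodic sequence is therefore a set of zero-field local susceptibilities exactly when

$$\chi_n<0,\qquad |\chi_a|-|\chi_{a+1}|+\dots+|\chi_b|<\frac\beta4$$

for all odd blocks. The bound is the Curie susceptibility of one free spin. For odd $p$, the $p$ susceptibilities at a single temperature determine the $p$ couplings, including their scale. For even $p$ they leave only $\sigma$ free.

Lemma 1 adds a bound that does not depend on the temperature:

$$\chi_n\chi_{n+1}\le\frac1{4I_n^2}.$$

A spin that responds strongly to the field thus forces its strongly coupled neighbors to respond weakly. This is consistent with the low-temperature contrast between adjacent sites reported in [3].

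## 7. Summary

We have determined the range of the map from periodic exchange interactions to local magnetizations or zero-field susceptibilities, and the exact extent to which it can be inverted. The range is the polytope (14) at all temperatures, apart from the saturated and unmagnetized ground states. The map loses only the signs of the couplings, the dimerization when the period is even, and, at zero temperature, at most the energy scale. At positive temperature the solution extends to arbitrary bounded modulations, with the stability bound (17). For incommensurate modulations we proved uniqueness in the ground state.

The results require a uniform field and a site-resolved profile; a histogram of the $m_n$ is not covered. We have not treated ground states of general disordered chains, nor the range of incommensurate ground-state profiles. Conditions (14) also do not carry over to Heisenberg exchange: the open Heisenberg trimer, with magnetizations $(-\frac13,\frac16,-\frac13)$, violates them. They therefore test, without fitting parameters, whether a measured profile can come from an XX chain.

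## References

[1] M. Oshikawa, M. Yamanaka and I. Affleck, Phys. Rev. Lett. **78**, 1984 (1997).

[2] Y. Fagot-Revurat et al., Phys. Rev. Lett. **77**, 1861 (1996).

[3] O. Derzhko, J. Richter and O. Zaburannyi, *Local magnetic properties of periodic nonuniform spin-½ XX chains*, arXiv:cond-mat/0010120.

[4] J. P. de Lima, T. F. A. Alves and L. L. Gonçalves, *The isotropic XY model on the inhomogeneous periodic chain*, arXiv:cond-mat/0501525.

[5] B. Mula, N. Samos Sáenz de Buruaga, G. Sierra, S. N. Santalla and J. Rodríguez-Laguna, *Depletion in fermionic chains with inhomogeneous hoppings*, arXiv:2209.10624.

[6] M. Zapata, F. Finkel and A. González-López, arXiv:2511.16473; F. Finkel, A. González-López and M. Zapata, arXiv:2610.32710.

[7] P. Hohenberg and W. Kohn, Phys. Rev. **136**, B864 (1964); M. Penz and R. van Leeuwen, *Density-functional theory on graphs*, arXiv:2106.15370.

[8] A. Anshu, S. Arunachalam, T. Kuwahara and M. Soleimanifar, Nature Phys. **17**, 931 (2021). For chains see also *Optimal learning of quantum spin chains at any temperature*, arXiv:2612.29316.

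[9] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, Providence, 2000).

[10] R. Sinkhorn, Ann. Math. Statist. **35**, 876 (1964); M. Idel, arXiv:1609.06349.

[11] Y. Rabinovich, A. Sinclair and A. Wigderson, *Quadratic dynamical systems*, Proc. 33rd IEEE FOCS (1992); J. Kahn and P. M. Kayll, Combinatorica **17**, 369 (1997).

[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] L. A. Pastur, Commun. Math. Phys. **75**, 179 (1980).
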